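\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=80pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\tp}{\mathbf{t}}
\newcommand{\ap}{\mathbf{a}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HHH}{\mathrm{HHH}}
\newcommand{\Kos}{\mathrm{K}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\hb}{\mathcal{H}_g}
\newcommand{\rr}[1]{\llbracket #1\rrbracket}
\newcommand{\up}{{\uparrow}}
\newcommand{\ext}{{\textstyle\bigwedge^{\bullet}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
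\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\begin{document}

\title[Invariance of handlebody HOMFLYPT homology]
{Invariance of HOMFLYPT homology in handlebodies via the acyclicity lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rose and Tubbenhauer that colored
HOMFLYPT homology extends to links in a genus $g$ handlebody. The main step
deduces stabilization, for all colors and both signs at once, from the
invertibility of the crossing and one Koszul computation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The triply-graded homology of Khovanov and Rozansky \cite{KR} can be computed by
writing a link as a closed braid and applying Hochschild cohomology to a complex
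of Soergel bimodules \cite{Kh}. A colored version, built on singular Soergel
bimodules, was proposed by Mackaay--Sto\v{s}i\'c--Vaz \cite{MSV}. Its invariance
was proved geometrically by Webster--Williamson \cite{WW} and algebraically by
Cautis \cite{Ca}.

Rose and Tubbenhauer \cite{RT} extended the construction to links in the
handlebody $\hb$. They represent the handles by $g$ extra strands, which are
merged and split again before the braid is closed. Their main result
\cite[Theorem 4.7 and Corollary 4.13]{RT} says that the outcome respects the
Markov moves of $\hb$, although it does not respect conjugation by arbitrary
braids. We reprove this result, for all genera and colors and with the same
grading shifts, as Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\subsection{An overview of the proof}

The difficult move is the stabilization of a strand of color $k$. The two
$k$-colored crossings are mutually inverse complexes $C^{\pm}$ with $k+1$ terms.
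Let $F$ be the functor that attaches a fixed bimodule and then takes Hochschild
cohomology. We compute $F(C^{\pm})$ in three steps.
\begin{itemize}
\item Invertibility forces the cohomology of $C^{\pm}$ to be the bimodule $S$
that swaps the two strands. It also forces the $k$ elements
$\delta_1,\dots,\delta_k$ that compare the two ends of a strand to be
null-homotopic (Lemma~\ref{lem:swap}).
\item The terms of $F(C^{\pm})$ are free over $\K[\delta_1,\dots,\delta_k]$,
because monic polynomials can be cancelled in a Koszul complex
(Lemma~\ref{lem:free}).
\item A free complex with $k+1$ terms, on which all $k$ variables are
null-homotopic, has cohomology only at its last term (Lemma~\ref{lem:acyclic}).
\end{itemize}
It follows that $F(C^{\pm})$ is a shift of $F(S)$, and stabilization by $S$ is
just the elimination of $k$ variables.

\subsection{A digression on earlier proofs}

The shortest earlier proofs we know are those in \cite[Section 4]{Ca} and
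\cite[Lemmas 4.9--4.12]{RT}; the second is the one quoted in
\cite[Lemma 5.12]{HRW2}. Both construct partial trace functors between derived
categories. They settle $k=1$ by identifying a differential and applying Gaussian
elimination, separately for each sign. They then induct on $k$: a digon is
created, a vertex is carried around the closure, and the diagram is simplified by
fork-sliding, Reidemeister III and fork-twisting equivalences. Finally a quantum
integer is cancelled from a direct sum decomposition.

None of these steps occurs below, and we never need a formula for the
differentials of $C^{\pm}$. Apart from textbook algebra we quote two results,
both of which \cite{RT} quotes as well. One is the Alexander--Markov theorem for
$\hb$. The other is that the crossing complexes satisfy the braid relations,
without which the invariant is not defined.

Several of the ideas have precedents. For $k=1$ the swap bimodule appears in the
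proofs of Rouquier \cite{Ro} and Cautis \cite{Ca}, which are the closest to ours.
The null-homotopies in Lemma~\ref{lem:swap} are the dot-sliding homotopies of
\cite[Proposition 5.7]{RW}. We prove that lemma by adapting Yekutieli's arguments
on tilting complexes \cite[Section 2]{Ye}; invertibility is used in a similar way
in \cite[Section 9]{BER}. Row operations on Koszul complexes are a standard tool
since \cite{KR}, and Lemma~\ref{lem:free} extends the computation in
\cite[Proposition 3.10]{Ho} and \cite[Lemma 4.10]{RT} from one term of $C^{\pm}$
to all of them. Lemma~\ref{lem:acyclic} is an easy form of the acyclicity lemma
of Peskine--Szpiro \cite{PS}. The braids in Proposition~\ref{prop:stuck} come
from \cite{RT}. What we have not found elsewhere is the use of acyclicity to
obtain the colored Markov move.

\subsection{Outlook}

The characteristic of the ground field enters only through the quoted braid
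relations, so the proof applies over any field for which these hold. It would be
interesting to know whether the same three steps apply to singular Soergel
bimodules of other types.

\subsection{Conventions}

\begin{convention}
As in \cite{RT}, $\K$ is a field of characteristic zero, and $\qq$, $\tp$, $\ap$
denote upward shifts of the internal, homological and Hochschild degrees. Modules
are $\qq$-graded, and $\simeq$ means homotopy equivalence. We write $\otimes$ for
$\otimes_{\K}$ and juxtapose bimodules to tensor them over their common ring. For
a vector space $Y$ we put $Y[v]=Y\otimes\K[v]$.
\end{convention}

\begin{convention}
The letters $x,y,z,u,v$, with or without primes, stand for generic monic
polynomials in an auxiliary variable $T$. If $x=T^k+x_1T^{k-1}+\dots+x_k$, then
$\K[x]$ means $\K[x_1,\dots,x_k]$, with $x_i$ in $\qq$-degree $2i$. The
difference of two monic polynomials of degree $r$ is identified with the list of
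its $r$ coefficients.
\end{convention}

\section{Braids and Markov moves in handlebodies}

Let $\sigma_1,\dots,\sigma_{g+n-1}$ be the Artin generators of $\Br(g+n)$, and
call the first $g$ strands the core strands. The handlebody braid group
$\Br(g,n)\subset\Br(g+n)$ consists of the braids whose core strands return to
their starting positions and form the trivial braid once the other strands are
erased. Closing the last $n$ strands of $b\in\Br(g,n)$ gives a link
$\overline{b}$ in the complement of the core strands, which is $\hb$. We write
$b\up$ for $b$ with a new strand on its right.

A coloring of $b$ gives every core strand a fixed color $M\geq1$ and every other
strand any positive integer. It is \emph{balanced} if the same tuple
$(M,\dots,M,l_1,\dots,l_n)$ appears at both ends, that is, if it comes from a
coloring of $\overline{b}$.

\begin{theorem}[{\cite[Theorems 2 and 5]{HL}}]\label{thm:markov}
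Every oriented link in $\hb$ is isotopic to some $\overline{b}$. Two closures are
isotopic exactly when the braids are connected by the moves
\begin{align}
b&\sim sbs^{-1},
&&b\in\Br(g,n),\ s\in\langle\sigma_{g+1},\dots,\sigma_{g+n-1}\rangle,
\label{eq:conj}\\
cb&\sim(c\up)\,\sigma_{g+n}^{\pm1}\,(b\up),
&&b,c\in\Br(g,n),\ n\geq1.\label{eq:stab}
\end{align}
\end{theorem}

For colored links, the colors are carried along by the moves. In \eqref{eq:stab}
the two strands of the new crossing lie on one component, so they have the same
color.

\section{Crossings and singular type \texorpdfstring{$\mathsf{A}$}{A} Soergel bimodules}

\subsection{A reminder on singular Soergel bimodules}

The ring $R^k$ of symmetric polynomials in $\xi_1,\dots,\xi_k$ is $\K[x]$, where
$x=\prod_i(T+\xi_i)$. For $I=(k_1,\dots,k_r)$ put
$R^I=R^{k_1}\otimes\dots\otimes R^{k_r}$. In this notation
$R^{k+l}\subset R^{(k,l)}$ is the subring $\K[xy]\subset\K[x,y]$ generated by the
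coefficients of the product $xy$. Classically,
\begin{equation}\label{eq:free}
\K[x,y]\text{ is free of finite rank over }\K[xy].
\end{equation}
The split bimodule is $\K[x,y]$, with $\K[xy]$ acting on the right. The merge
bimodule is $\qq^{-kl}\K[x,y]$, with $\K[xy]$ acting on the left. By
\eqref{eq:free}, all composites of merges and splits are free on either side.

\subsection{Rickard--Rouquier complexes}\label{subsec:rickard}

Each colored crossing has a Rickard--Rouquier complex, a bounded complex of such
composites; see \cite[Section 3.4]{RT}. Tensoring these along a braid word $b$
gives a complex $\rr{b}$, with the top of the braid acting on the left.

\begin{theorem}[{\cite{CK}; see \cite[Proposition 2.25]{HRW1}}]\label{thm:braid}
Up to homotopy equivalence, $\rr{b}$ depends only on the colored braid that $b$
represents.
\end{theorem}

We only need to look at crossings with two equal colors $k\geq1$. Let
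$R=R^{(k,k)}$, and regard $R$-bimodules as $\K[x,y,x',y']$-modules, the primes
marking the right action. For $0\leq j\leq k$ let
\begin{equation}\label{eq:W}
W_j=\qq^{j^2-k^2}\,\K[x,x',u,u',z]/(xu-x'u'),\qquad y=uz,\quad y'=u'z,
\end{equation}
where $z$ has degree $j$ and $u,u'$ have degree $k-j$. This is the bimodule of
the square web in which $y'$ splits into $u'$ and $z$, then $u'$ merges with
$x'$, the result splits into $x$ and $u$, and $u$ merges with $z$. The positive
and negative crossings have the form
\begin{equation}\label{eq:C}
\begin{aligned}
C^+&=\big(W_0\to\tp\qq^{-1}W_1\to\dots\to\tp^k\qq^{-k}W_k\big),\\
C^-&=\big(\tp^{-k}\qq^kW_k\to\dots\to\tp^{-1}\qq W_1\to W_0\big).
\end{aligned}
\end{equation}
All we use about the differentials is that $C^+C^-\simeq R\simeq C^-C^+$, which
is part of Theorem~\ref{thm:braid}.

\begin{example}\label{ex:uncolored}
For $k=1$ we have $W_1=R$, and $W_0$ is the Soergel bimodule
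$B=\qq^{-1}R\otimes_{R^2}R$. The classes of $C^{\pm}$ in the split Grothendieck
ring are $B-\qq^{\mp1}$.
\end{example}

The \emph{swap bimodule} is $S=\K[x,y,x',y']/(x-y',\,y-x')$. It is free of rank
one on either side, and $SS\cong R$.

\begin{lemma}\label{lem:swap}
\leavevmode
\begin{enumerate}
\item[(a)] The cohomology of $C^{\pm}$ is $\qq^{\pm k^2}S$, in $\tp$-degree zero.
\item[(b)] Each coefficient of $y-x'$ acts null-homotopically on $C^{\pm}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bimodule $W_0=\qq^{-k^2}\K[x,y,x',y']/(xy-x'y')$ surjects onto
$\qq^{-k^2}S$. The resultant of $y$ and $y'$ acts injectively on $S$. It kills
$W_1$, where $y$ and $y'$ share the linear factor $z$. So every bimodule map
$W_1\to S$ is zero, and $V=H^0(C^-)$ still surjects onto $\qq^{-k^2}S$.

Being invertible, $C^+$ is not acyclic. Let $U=H^p(C^+)$ be its highest nonzero
cohomology. Right exactness of the tensor product gives
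\[
H^p(C^+C^-)\cong UV\twoheadrightarrow\qq^{-k^2}US,
\]
and $US\cong U\neq0$ as a left module. Since $C^+C^-\simeq R$, we get $p=0$ and
$UV\cong R$. Thus $U\subset W_0$ is the entire cohomology of $C^+$, and it is a
torsion-free left module. A surjection from the domain $R$ onto a nonzero
torsion-free module is bijective. Hence $\qq^{-k^2}US\cong R$, that is,
$U\cong\qq^{k^2}S$.

Tensoring the quasi-isomorphism $U\to C^+$ with $C^-$ shows that
$\qq^{k^2}SC^-$ has cohomology $R$, in degree zero. Tensoring once more with $S$
gives the claim for $C^-$.

(b) Tensoring with $C^{\pm}$ is an autoequivalence of the homotopy category of
$R$-bimodules that takes $R$ to $C^{\pm}$. So every chain endomorphism of
$C^{\pm}$, of any $\qq$-degree, is homotopic to left multiplication by some
$f\in R$. A coefficient of $y-x'$ acts by zero on the cohomology, so its $f$
satisfies $fS=0$. Hence $f=0$.
\end{proof}

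\section{Invariance of colored HOMFLYPT homology in handlebodies}

\subsection{A reminder on Koszul complexes and Hochschild cohomology}

Let $Q$ be a commutative graded $\K$-algebra, $Y$ a $Q$-module, and
$\mathbf{f}=(f_1,\dots,f_r)$ a list of homogeneous elements of $Q$. The Koszul
complex is
\[
\Kos(\mathbf{f};Y)=Y\otimes_Q\bigotimes_{i=1}^r
\big(Q\xrightarrow{f_i}\ap\qq^{-\deg f_i}Q\big),
\]
with all products over $Q$, and we write $\HK(\mathbf{f};Y)$ for its cohomology.
We use three elementary facts. The isomorphisms in the first two are $Q$-linear
and natural in $Y$.

\begin{enumerate}
\item[(K1)] \emph{Elimination.} If $\mathbf{f}$ is a regular sequence on $Y$,
then
\[
\HK(\mathbf{g},\mathbf{f};Y)\cong
\ap^r\qq^{-\sum_i\deg f_i}\,\HK(\mathbf{g};Y/\mathbf{f}Y).
\]

\item[(K2)] \emph{Cancellation.} Adding a multiple of one entry to another does
not change the Koszul complex, up to isomorphism. In particular, if $f,f'$ are
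monic of equal degree and $h$ is monic of degree $s$, then the list $(f-f')h$
may be replaced by $f-f'$ and $s$ zeros. Indeed, its $i$-th entry is
$d_i+h_1d_{i-1}+\dots+h_{i-1}d_1$, where $d_i=f_i-f'_i$ and coefficients out of
range are zero. The $s$ zeros contribute a tensor factor $\ext\K^s$.

\item[(K3)] \emph{Translation.} Let $L$ be a free $\K[v]$-module, and let $f$ be
monic over $Q$ of the same degree as $v$. Then $Y\otimes L$ is free over the
polynomial ring on the list $v-f$, so this list is regular on it. Indeed, we may
assume $L=\K[v]$, and then the substitution $v\mapsto v-f$ is an automorphism of
$Y[v]$.
\end{enumerate}

Since $R^I$ is a polynomial ring, the Hochschild cohomology of an $R^I$-bimodule
$Y$ is $\HH(Y)=\HK(\mathbf{f};Y)$, where $\mathbf{f}$ lists the differences
between the left and right actions of the generators of $R^I$. We call
$\mathbf{f}$ the \emph{Hochschild list} of $Y$. On complexes, $\HH$ is applied
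term by term, so it preserves homotopy equivalences. We recall its trace property.

\begin{lemma}\label{lem:trace}
Let $J$ be a permutation of $I$. Let $Y$ and $Z$ be bounded complexes of
$(R^I,R^J)$- and $(R^J,R^I)$-bimodules whose terms are free on either side. Then
$\HH(YZ)\cong\HH(ZY)$.
\end{lemma}

\begin{proof}
It suffices to give a natural isomorphism for single bimodules. Reading the
Koszul complex backwards identifies $\HH^s$ with
$\qq^{-\sum k_i(k_i+1)}\operatorname{Tor}_{N-s}^{R^I\otimes R^I}(R^I,-)$, where
$N=\sum k_i$. These shifts are the same for $I$ and $J$. Tensoring a free
bimodule resolution of $R^I$ with $Y$ gives a free bimodule resolution of $Y$, so
\[
\operatorname{Tor}^{R^I\otimes R^I}_\bullet(R^I,YZ)\cong
\operatorname{Tor}^{R^I\otimes R^J}_\bullet(Y,Z).
\]
The right-hand side is symmetric in $Y$ and $Z$.
\end{proof}

\subsection{Colored handlebody homology}

\begin{definition}[{\cite[Definitions 4.4 and 4.6]{RT}}]
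Let $E$ be the bimodule that merges the core strands into a single strand, splits
them again, and is the identity on all other strands. For a balanced colored
braid $b\in\Br(g,n)$, put $\HH_{\hb}(b)=\HH(E\rr{b})$. This is a bounded complex
of $\ap\qq$-graded vector spaces.
\end{definition}

Set $\lambda_k^+=\tp^k\qq^{-k}$ and $\lambda_k^-=\ap^k\qq^{-2k^2-k}$.

\begin{theorem}\label{thm:main}
The following hold for balanced colored braids.
\begin{enumerate}
\item[(a)] For the move \eqref{eq:conj}, we have
$\HH_{\hb}(sbs^{-1})\simeq\HH_{\hb}(b)$.
\item[(b)] For the move \eqref{eq:stab} with new crossing of color $k$, we have
\[
\HH_{\hb}\big((c\up)\,\sigma_{g+n}^{\pm1}\,(b\up)\big)\simeq
\lambda_k^{\pm}\,\HH_{\hb}(cb).
\]
\item[(c)] In general, $\HH_{\hb}$ is not invariant under conjugation in
$\Br(g+n)$, even up to a shift.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. For (a), note that $E$ and $\rr{s}$
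commute because they involve disjoint sets of strands. Lemma~\ref{lem:trace} and
Theorem~\ref{thm:braid} then give
\[
\HH\big(E\rr{s}\rr{b}\rr{s^{-1}}\big)\cong
\HH\big(E\rr{b}\rr{s^{-1}}\rr{s}\big)\simeq\HH\big(E\rr{b}\big).
\]

Part (c) follows from the next proposition, in which all colors are $1$, as in
\cite{RT}. It uses the case $k=1$ of Lemma~\ref{lem:kink}, which is proved
independently below.

\begin{proposition}\label{prop:stuck}
Let $g\geq2$ and $n\geq1$, and write $\alpha=\sigma_{g-1}$ and $\beta=\sigma_g$.
The uncolored braids
\[
b=(\beta\alpha^2\beta^{-1})\,\beta^2\qquad\text{and}\qquad
b'=\beta^2\,(\beta\alpha^2\beta^{-1})
\]
are conjugate in $\Br(g,n)$. The cohomologies of $\HH_{\hb}(b)$ and
$\HH_{\hb}(b')$ are not isomorphic, even up to a shift.
\end{proposition}

\begin{proof}
Both factors lie in $\Br(g,n)$, so $b$ and $b'$ are conjugate there. Let
$\chi(Y)\in\Z((\qq))[\ap]$ be the Euler characteristic of $\HH(EY)$ with respect
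to $\tp$. It is a linear function on the split Grothendieck ring of Soergel
bimodules, in which we now compute.

Put $\zeta=\qq-\qq^{-1}$. Example~\ref{ex:uncolored} gives
$\sigma_i-\sigma_i^{-1}=\zeta$, so $\sigma_i^2=1+\zeta\sigma_i$. If $B$ is placed
on two core strands, then $EB\cong BE\cong(\qq+\qq^{-1})E$, because $R^{(1,1)}$
is free of graded rank $1+\qq^2$ over $R^2$. With Lemma~\ref{lem:trace} this
yields $\chi(\alpha Y)=\chi(Y\alpha)=\qq\,\chi(Y)$.

Let $\gamma=\beta\alpha\beta^{-1}=\alpha^{-1}\beta\alpha$. Then
$\chi(\gamma)=\chi(\beta)$, $\gamma\beta=\beta\alpha$ and
$\beta\gamma=\alpha\beta^{-1}+\zeta\gamma$. Expanding
$b=(1+\zeta\gamma)(1+\zeta\beta)$ and $b'=(1+\zeta\beta)(1+\zeta\gamma)$, we find
\begin{align*}
\chi(b)&=\chi(1)+(2\zeta+\qq\zeta^2)\,\chi(\beta),\\
\chi(b')&=\chi(1)+(2\zeta+\zeta^3)\,\chi(\beta)+\qq\zeta^2\,\chi(\beta^{-1}).
\end{align*}

Let $e$ be the graded dimension of $\HH(E)$ on $g+n-1$ strands. It is nonzero,
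since the generator of $E$ survives in the top Hochschild degree. The last $n-1$
strands split off by the K\"unneth formula, so Lemma~\ref{lem:kink} gives
$\chi(\beta)=-\qq^{-1}e$ and $\chi(\beta^{-1})=\ap\qq^{-3}e$. Moreover
$\zeta\chi(1)=\chi(\beta)-\chi(\beta^{-1})$. Thus $\chi(b)/e$ and $\chi(b')/e$
have degree one in $\ap$, with leading coefficients
\[
-\qq^{-3}\zeta^{-1}\qquad\text{and}\qquad-\qq^{-3}\zeta^{-1}(1-\qq\zeta^3).
\]
A shift multiplies $\chi$ by a signed monomial, and $1-\qq\zeta^3$ is not one.
\end{proof}

It remains to treat stabilization, for which we return to the notation of
Section~\ref{subsec:rickard}. Let $I$ be a tuple with last entry $k$, and let $X$
be an $R^I$-bimodule. Let $x$ act on $X$ through the right action of the last
factor of $R^I$. For an $R$-bimodule $W$, put
\[
X\star W=X\otimes_{\K[x]}W.
\]
This is the $R^{(I,k)}$-bimodule obtained by placing $W$ under the last two
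strands of $X\otimes R^k$. Its Hochschild list is $(\dd,\,y-y')$, where $\dd$
comes from the generators of $R^I$. The list $\dd$ involves only $x'$ and
operators on $X$, and setting $x'=x$ turns it into the Hochschild list of $X$.
Define
\[
F(W)=\HH(X\star W)=\HK(\dd,\,y-y';\,X\star W).
\]
We view $F$ as a functor to modules over $\K[\delta]=\K[\delta_1,\dots,\delta_k]$,
where $\delta_i$ acts as $y_i-x'_i$.

\begin{lemma}\label{lem:free}
For $0\leq j\leq k$, the $\K[\delta]$-module $F(W_j)$ is free.
\end{lemma}

\begin{proof}
We may ignore shifts. Let $Y=X[x',u,u',z]$, so that $X\star W_j=Y/(xu-x'u')Y$ by
\eqref{eq:W}. The list $xu-x'u'$ is regular on $Y$, by \eqref{eq:free} and (K3)
with $L=\K[x',u']$ and $v=x'u'$. Hence
\begin{align*}
F(W_j)&\cong\HK\big(\dd,\,(u-u')z,\,xu-x'u';\,Y\big)\\
&\cong\HK\big(\dd,\,u-u',\,(x-x')u;\,Y\big)\otimes\ext\K^j\\
&\cong\HK\big(\dd,\,u-u',\,x-x';\,Y\big)\otimes\ext\K^k\\
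&\cong\HH(X)\otimes\K[u,z]\otimes\ext\K^k.
\end{align*}
The first line is (K1). In the second we use (K2) to cancel $z$ and then to
subtract $x'(u-u')$ from the last list. In the third we cancel $u$. In the fourth
we eliminate $u'$ and $x'$ by (K1).

These isomorphisms are linear over $\K[x',u,z]$. In the last line $x'$ acts on
the factor $\HH(X)$, and $y=uz$ acts on the factor $\K[u,z]$. The latter is free
over $\K[y]$ by \eqref{eq:free}, so (K3) finishes the proof.
\end{proof}

\begin{lemma}\label{lem:acyclic}
Let $D$ be a complex of free $\K[\delta_1,\dots,\delta_k]$-modules with $D^i=0$
for $i<m-k$. If every variable acts null-homotopically, then $H^i(D)=0$ for $i<m$.
\end{lemma}

\begin{proof}
This is clear when there are no variables. Otherwise, the homotopies descend to
$D/\delta_kD$, which satisfies the hypotheses for $k-1$ and $m-1$. By induction
$H^{i-1}(D/\delta_kD)=0$ for $i<m$. The long exact sequence of
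$0\to D\xrightarrow{\delta_k}D\to D/\delta_kD\to0$ now shows that $\delta_k$ is
injective on $H^i(D)$. It is also zero there.
\end{proof}

\begin{lemma}\label{lem:kink}
For every bounded complex $X$ of $R^I$-bimodules,
\[
\HH(X\star C^{\pm})\simeq\lambda_k^{\pm}\,\HH(X).
\]
\end{lemma}

\begin{proof}
First let $X$ be a single bimodule. Put $m=k$ for $C^+$ and $m=0$ for $C^-$, so
that $F(C^{\pm})$ lies in $\tp$-degrees $m-k,\dots,m$. By
Lemmas~\ref{lem:swap}(b), \ref{lem:free} and \ref{lem:acyclic}, its cohomology is
concentrated in degree $m$.

Consider the bounded double complex $\Kos(\dd,\,y-y';\,X\star C^{\pm})$. Taking
Koszul cohomology first gives a spectral sequence whose second page is
$H^\bullet(F(C^{\pm}))$, a single column. For the other order, note that
$C^{\pm}$ is a bounded complex of free $\K[x]$-modules with free cohomology, by
Lemma~\ref{lem:swap}(a). It therefore splits over $\K[x]$, and the cohomology of
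$X\star C^{\pm}$ is $\qq^{\pm k^2}X\star S$, in $\tp$-degree zero. So both
spectral sequences collapse, and comparing total degrees gives
\begin{equation}\label{eq:collapse}
H^m\big(F(C^{\pm})\big)\cong\ap^{-m}\qq^{\pm k^2}F(S).
\end{equation}

Now $X\star S=X[y]$, with $y'=x$ and $x'=y$. The list $y-y'$ is regular on this
module, and the quotient is $X$ with $x'=x$. By (K1),
\begin{equation}\label{eq:FS}
F(S)\cong\ap^k\qq^{-k^2-k}\,\HH(X).
\end{equation}
Since $m$ is the top degree of $F(C^{\pm})$, the projection onto $H^m$ is a chain
map. Combined with \eqref{eq:collapse} and \eqref{eq:FS}, it is a
quasi-isomorphism
\[
\HH(X\star C^{\pm})\longrightarrow
\tp^m\ap^{k-m}\qq^{\pm k^2-k^2-k}\,\HH(X)=\lambda_k^{\pm}\,\HH(X).
\]
It is natural in $X$, because the double complex and \eqref{eq:FS} are.

If $X$ is a bounded complex, apply this map to each term of $X$. We obtain a map
of bounded double complexes that is a quasi-isomorphism on every row, and hence
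on total complexes. A quasi-isomorphism of complexes of graded vector spaces is
a homotopy equivalence.
\end{proof}

To prove (b), take $X=\rr{b}E\rr{c}$. Applying Lemma~\ref{lem:trace} before and
after Lemma~\ref{lem:kink} gives
\[
\HH_{\hb}\big((c\up)\,\sigma_{g+n}^{\pm1}\,(b\up)\big)
\cong\HH(X\star C^{\pm})\simeq\lambda_k^{\pm}\,\HH(X)
\cong\lambda_k^{\pm}\,\HH_{\hb}(cb).
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}
The intermediate result \cite[Lemma 4.12]{RT} is an equivalence between complexes
over a derived category of bimodules. Our argument bypasses that statement, since
the theorem only needs Lemma~\ref{lem:kink}.
\end{remark}

Finally, we normalize as in \cite{RT}. For $r=1,2$, let $w_r(b)$ be the sum of
$\epsilon k^r$ over those crossings of $b$ whose two strands have the same color,
where $k$ is that color and $\epsilon=\pm1$ is the sign of the crossing. Allowing
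half-integral $\ap$- and $\tp$-degrees, put
\begin{gather*}
\nu(b)=\ap^{(w_1(b)-\sum_il_i)/2}\;\tp^{(-w_1(b)-\sum_il_i)/2}\;
\qq^{-w_2(b)+\sum_i(l_i^2+l_i)},\\
\HHH_{\hb}(b)=H^\bullet\big(\nu(b)\,\HH_{\hb}(b)\big).
\end{gather*}

\begin{corollary}\label{cor:main}
Up to isomorphism, the triply-graded vector space $\HHH_{\hb}(b)$ depends only on
the colored link $\overline{b}\subset\hb$. In general it is not determined by the
link in the $3$-sphere obtained by erasing the core strands.
\end{corollary}

\begin{proof}
The braid relations and \eqref{eq:conj} do not change $\nu$. A stabilization of
sign $\epsilon$ and color $k$ adds $\epsilon k^r$ to $w_r$ and appends $k$ to
$(l_1,\dots,l_n)$. It therefore multiplies $\nu$ by
\[
\ap^{(\epsilon-1)k/2}\,\tp^{-(\epsilon+1)k/2}\,\qq^{(1-\epsilon)k^2+k}
=(\lambda_k^{\epsilon})^{-1}.
\]
The first claim now follows from Theorems~\ref{thm:markov} and \ref{thm:main}.
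For the second, both braids in Proposition~\ref{prop:stuck} become trivial when
their core strands are erased.
\end{proof}

\end{document}
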